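# Separating the uncountability of the reals from measure, category and compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all implications between ten central principles of higher-order reverse mathematics, over any base theory from Π¹₁-CA₀^ω up to Z₂^ω + QF-AC^{0,1}, with full induction. No two are equivalent. In Kleene's computability theory, we answer a question of Normann and Sanders by showing that Ω_b does not compute Ω_C. We also show that strong Cantor realisers lie strictly between Cantor realisers and Baire realisers.

## 1. Introduction

Sanders [1] showed that many operations on regulated functions are equivalent to finding a real outside a countable union of finite sets. Later work found large classes of theorems equivalent to this form of the uncountability of ℝ, to enumeration principles for countable sets, to the Baire category theorem, and to a pigeonhole principle for measure [8–11]. These are proposed as new "Big" systems of reverse mathematics. We show that these systems are different and determine how they are related.

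### 1.1 Reverse mathematics

We work in Kohlenbach's framework [14]. The theory Π¹_k-CA₀^ω adds to RCA₀^ω a functional S²_k deciding Σ¹_k formulas, and Z₂^ω is the union of these theories. IND is induction for all formulas. QF-AC^{0,1} is countable choice of reals for quantifier-free formulas with arbitrary parameters.

Subsets of I = [0,1] are given by characteristic functions, without codes. A set is *finite* if its lists of distinct elements have bounded length. It is *enumerable* if it is contained in the range of a sequence. It is *null* if it has covers by sequences of open intervals of arbitrarily small total length.

- **NIN.** There is no injection from I to ℕ.
- **NIN_alt.** I is not the union of a sequence of finite sets.
- **BCT.** I is not the union of a sequence of closed nowhere dense sets.
- **PHP.** The union of a sequence of closed null sets is null.
- **WHBU** (Vitali). For Ψ: I → ℝ⁺ and ε > 0, finitely many balls B(x,Ψ(x)) cover I up to measure ε.
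- **HBU** (Cousin). For Ψ: I → ℝ⁺, finitely many balls B(x,Ψ(x)) cover I.
- **COCODE.** Every set with an injection into ℕ is enumerable.
- **ENUM.** The union of a sequence of finite sets is enumerable.
- **OPEN.** Every open set is the union of a sequence of rational intervals.
- **BOOT.** For every functional Y, the set {n : ∃f Y(f,n) = 0} exists.

Normann and Sanders proved that Z₂^ω + QF-AC^{0,1} does not prove NIN [2], even with more choice [3]. Their model refutes all ten principles at once, so it separates none of them. Over weak base theories, some are separated by their second-order strength, for example OPEN and BOOT (see [12]). Realisers for WHBU were separated from realisers for HBU by measure-theoretic methods (see [7]). To my knowledge, even NIN, NIN_alt, BCT and PHP had not been separated from one another over the usual base theory ACA₀^ω + QF-AC^{0,1}.

**Theorem A.** Let T be any theory between Π¹₁-CA₀^ω + IND and Z₂^ω + QF-AC^{0,1} + IND. One of the ten principles implies another over T if and only if this follows by transitivity from the following arrows:

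> BOOT → OPEN → ENUM → COCODE → HBU → BCT → NIN_alt → NIN,
>
> OPEN → PHP → NIN_alt,
>
> HBU → WHBU → NIN.

The new parts are the completeness of the diagram and the arrows COCODE → HBU → BCT. All the non-implications hold a fortiori over ACA₀^ω + QF-AC^{0,1}. The two new arrows use S²₁, and I do not claim them without it.

### 1.2 Computability

"Computable" refers to Kleene's schemes S1–S9 [15]. A call to a partial oracle outside its domain diverges. We consider the following functionals from [1, 2, 4].

- Ω_b decides whether a set with at most one element is empty.
- Ω_C decides whether a closed subset of 2^ℕ is empty, and λ_C gives the measure of a closed set.
- A *Cantor realiser* finds a real outside a set, given an injection of that set into ℕ.
- A *strong Cantor realiser* finds a real outside the union of a given sequence of finite sets.
- A *Baire realiser* does the same for closed nowhere dense sets.
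- A *NIN-realiser* finds, for any Y: I → ℕ, two distinct points with the same value.

Modulo Kleene's quantifier ∃², it is known that Ω_C computes Ω_b, λ_C and a Baire realiser, and that λ_C does not compute Ω_b [4]. Baire realisers compute strong Cantor realisers, which compute Cantor realisers [1]. Whether Ω_b computes Ω_C is posed as an open problem in [4].

**Theorem B.** Ω_b and ∃² together compute neither Ω_C, nor λ_C, nor any Baire realiser, nor any NIN-realiser.

**Theorem C.** There is a NIN-realiser which, together with ∃², computes no strong Cantor realiser.

**Corollary D.** Modulo ∃², some strong Cantor realiser computes no Baire realiser and no NIN-realiser, and some Cantor realiser computes no strong Cantor realiser.

*Proof.* Ω_b and ∃² compute a listing of any finite set [5], and hence a strong Cantor realiser [1]. Now use Theorem B. A NIN-realiser computes a Cantor realiser: if Y is injective on A, apply it to the function equal to Y+1 on A and 0 elsewhere. Now use Theorem C. ∎

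## 2. The implications

Work in Π¹₁-CA₀^ω + IND. We first recall the known arrows.

By induction, a finite set can be listed, so it is closed, nowhere dense and null. Hence BCT and PHP each imply NIN_alt. An injection Y: I → ℕ refutes WHBU through Ψ(x) = 2^{−Y(x)−3}. BOOT provides the set of rational intervals inside a given open set, so it implies OPEN.

OPEN provides codes for a whole sequence of closed sets: place copies of them in the intervals [2^{−2n−1}, 2^{−2n}] and add the point 0. From codes one arithmetically obtains listings of finite sets and small finite covers of closed null sets. So OPEN implies ENUM and PHP. The arrows ENUM → COCODE, HBU → WHBU and NIN_alt → NIN are immediate.

For the new arrows we use Zermelo's chains. Given F: P(ℕ) → ℕ, a *chain* is a well-ordering of a subset of ℕ in which every element is the F-value of its set of predecessors. Using S²₁ we can decide whether a relation is a chain. Consider:

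**(Z)** For every F there is a chain whose field X contains F(X).

This is a form of non-monotone induction. The implications HBU → Z and Z → BCT have computational counterparts in [13] and [6, Theorem 6.5]. The proof of Z → HBU is Borel's.

**Proposition 2.1.** COCODE → Z, Z ↔ HBU, and Z → BCT.

*Proof.* Of any two chains, one is an initial segment of the other. Indeed, the elements having the same ordered set of predecessors in both form a common initial segment C. If C were proper in both, the next element of each would be F(C), which would then belong to C.

*COCODE → Z.* Code relations as points of the Cantor set. A chain with a last element is determined by that element, so COCODE enumerates all such chains. Their union is a chain, with field X say. If F(X) ∉ X, appending F(X) gives a chain that was not enumerated.

*HBU → Z.* Suppose Z fails for F. The reflexive linear orderings of subsets of ℕ form a coded closed subset L of the Cantor set. For x ∈ L, use S²₁ to compute the largest initial segment c(x) of x that is a chain. Let t be the F-value of its field. Appending t gives a chain c⁺(x), which is not an initial segment of x.

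So either t is not in the field of x, or some s outside c(x) strictly precedes t in x. This fact, with the least such s in the second case, defines a neighbourhood of x containing no chain that end-extends c⁺(x). Choose Ψ(x) accordingly. Off L, let Ψ be the distance to L. By HBU, the balls around finitely many x₁,…,x_l ∈ L cover L. But the longest c⁺(x_i) lies in none of them.

*Z → HBU.* Let (J_n) list the rational open intervals. If the J_n with n ∈ X do not cover I, let x_X be the least uncovered point, and let F(X) be the least n with x_X ∈ J_n ⊆ B(x_X,Ψ(x_X)). Then F(X) ∉ X. Otherwise put F(X) = min X.

Every element of a chain arises from the first clause. The chain given by Z therefore yields a countable cover of I by intervals lying in specified Ψ-balls. Take a finite subcover.

*Z → BCT.* Suppose that closed nowhere dense sets C_k cover I. Identify ℕ with the set of pairs (k,J), where J is a rational open interval. Put

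E_k(X) = I ∖ ⋃{J : (k,J) ∉ X}.

If all E_k(X) are nowhere dense, the Baire theorem for codes [16, II.5.8] arithmetically yields a point x outside them all. Let F(X) be the least (k,J) ∉ X with x ∈ C_k ∩ J. Otherwise put F(X) = min X.

Let X be the field of any chain. Each (k,J) ∈ X arises from the first clause, so J meets C_k. As C_k is closed, E_k(X) ⊆ C_k. So the first clause applies to X, and F(X) ∉ X. Thus Z fails. ∎

## 3. Models from a generic oracle

A proof in Z₂^ω uses only finitely many S²_k. So fix k ≥ 1. We construct seven ω-models of Π¹_k-CA₀^ω + QF-AC^{0,1}. Each keeps the reals of a countable transitive ground model W and adds one functional. As usual, only finitely many axioms of set theory are needed for fixed k, so reflection supplies the ground models. No large cardinal is assumed.

In §§3–5, reals, sequences and Borel sets are those of W. Fix a class 𝒢 of functions ℕ^ℕ → ℕ^ℕ of W. It must contain the Borel functions and S²_k. It must be closed under composition, pairing and *abstraction*, which turns g into x ↦ ⟨g(n⌢x)⟩_n.

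An *oracle* is a function H: Ξ → ℕ, where Ξ is I or ℕ×I. It need not belong to W. It is *local* if (H(z_n))_n ∈ W for every sequence (z_n) ∈ W.

A *program* is a finite list g₀,…,g_r from 𝒢. On input x, round i < r reads g_i(x,a₀,…,a_{i−1}) as a sequence of queries in Ξ and receives the sequence a_i of their H-values. The output is g_r(x,a₀,…,a_{r−1}). For local H, let 𝒞 be the class of functions computed by programs. It contains 𝒢 and has the same three closure properties. For abstraction, run countably many copies of a program in parallel.

**Lemma 3.1.** For local H, there is an ω-model 𝔐 of Π¹_k-CA₀^ω + IND whose reals are those of W and whose maps ℕ^ℕ → ℕ^ℕ are the members of 𝒞.

*Proof.* We use the construction familiar from quasi-Borel spaces [24]. A *space* is a set X with a family of *admissible* maps ℕ^ℕ → X, containing the constants and closed under precomposition with 𝒞. A morphism is a map preserving admissibility.

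These spaces form a cartesian closed category. Products are taken componentwise. The exponential X^Y consists of the morphisms, and a map g into it is admissible if x ↦ g(c(x))(a(x)) is admissible for all c ∈ 𝒞 and all admissible a into Y. Evaluation and currying are morphisms directly from this definition.

Give ℕ the ℕ-valued members of 𝒞, and interpret the finite types by exponentials. By closure under abstraction, type 1 is the Baire space of W, with admissible family 𝒞. Since 𝒞 contains the identity, the morphisms of type 1 → 1 are exactly 𝒞.

The structure is extensional and contains the combinators. The recursor R₀ is a Borel function of its arguments. For QF-AC^{1,0}, use abstraction followed by search for the least witness. Induction holds because the natural numbers are standard. ∎

Through a Borel choice of codes for reals, functionals on I in 𝔐 are given by programs with inputs in I.

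We obtain H by forcing with a W-definable partial order. Each condition p has a *stem* h_p, a partial function from Ξ to ℕ coded in W. Stronger conditions have larger stems. A stem *decides* a run of a program if it answers all the queries in that run. We require two properties.

**(E)** For each z ∈ Ξ, the conditions with z ∈ dom h_p are dense.

**(F)** Let (D_n) be a W-definable sequence of properties of partial functions, each preserved under extension. Suppose that, for each n, the conditions whose stem has D_n are dense below p. Then some q ≤ p has a stem with every D_n.

Let G be a filter meeting all W-definable dense classes, and let H be the union of its stems.

**Lemma 3.2.** H is total and local, every run is decided by a stem from G, and 𝔐 satisfies QF-AC^{0,1}.

*Proof.* By (E) and (F), any sequence of queries is answered by a dense class of conditions. This gives locality. Each run has finitely many rounds, so it is decided in G.

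Suppose 𝔐 satisfies ∀n ∃x t(n,x) = 0, where t is a program. Let D_n say that the stem decides t(n,x) = 0 for some x. By (F), some q ∈ G either has every D_n or, for some n, has no extension with D_n. The second case is impossible because G is directed. Countable choice in W now gives a sequence of witnesses. ∎

## 4. A model from an Aronszajn tree

**Proposition 4.1.** There is a model of BCT + PHP + ¬WHBU.

*Proof.* Let W be a model of ZFC in which I is a union of ℵ₁ null sets Z_α, but is not a union of ℵ₁ meagre sets. Adding ℵ₂ Cohen reals to a model of CH gives such a model [19]. Let 𝒢 consist of all functions ℕ^ℕ → ℕ^ℕ in W.

In W, fix distinct reals r_α for α < ω₁. Also fix a tree 𝒯 of injections τ: α → ℕ (α < ω₁), closed under restriction, whose levels are nonempty and countable. This is the standard Aronszajn tree [18, II.5].

A condition is a pair (τ,S), where S ⊆ 𝒯 is uncountable and closed under restriction, and every node of S is comparable with τ. Stronger conditions lengthen τ and shrink S. The stem h_τ sends r_α to τ(α) for α ∈ dom τ, and is 0 outside {r_α : α < ω₁}.

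Since levels are countable, τ can be made arbitrarily long. This gives (E). For (F), put S_n = {σ ∈ S : h_σ lacks D_n}. This set is closed under restriction. If it were uncountable, (τ,S_n) would be a condition with no extension satisfying D_n. So every S_n is countable, and any sufficiently long extension satisfies every D_n.

The generic branch e is an injection from ω₁^W to ℕ.

*WHBU fails.* In W choose open sets U_{α,n} ⊇ Z_α of measure below 2^{−n−2}. Given x, take the least α with x ∈ Z_α, query H(r_α) = e(α), and output the radius of a ball around x inside U_{α,e(α)}. Since e is injective, finitely many such balls have measure at most 1/2.

*BCT and PHP hold.* Let a program define a sequence of closed sets X_n in 𝔐. In W, let X_n^τ be the closure of the set of x for which h_τ decides x ∈ X_n. There are at most ℵ₁ such sets, and

X_n = ⋃{X_n^τ : τ ⊂ e}.

The nowhere dense sets among the X_n^τ do not cover I. This proves BCT.

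For PHP, it suffices to show in W that a union of ℵ₁ compact null sets is null (compare [20]). Fix ε > 0. Let P_j be the countable discrete set of finite unions of rational open intervals of total length below ε2^{−j−1}. For compact null K, the set of g ∈ ∏_j P_j with K ⊆ g(j) for some j is open and dense. By the choice of W, one g lies in ℵ₁ given sets of this kind. Then ⋃_j g(j) is the required cover. ∎

## 5. Six models over the Lévy collapse

Let M be a countable transitive model of ZFC + V=L, and let W be its extension by Coll(ω,<Ord). Call a set-generic extension M[g] with g ∈ W a *small model*. We use the standard properties of the Lévy collapse, due to Solovay [17]. They are usually stated for an inaccessible κ, with V_κ in the role of M.

- **(S1)** W satisfies ZFC without power set, including dependent choice for definable relations. In W every set is countable and every projective set of reals is Lebesgue measurable.
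- **(S2)** If N is small, every element of W lies in a set-generic extension N[g] with g ∈ W, and such extensions are small. Every condition of a partial order in N belongs to an N-generic filter in W.
- **(S3)** For each formula φ there is a formula φ* such that, for all small N and b ∈ N, we have W ⊨ φ(b) if and only if N ⊨ φ*(b). In particular, reals definable in W from elements of N belong to N.

Let 𝒢 consist of the total functions whose graphs are boldface Σ¹_{k+1} in W. Programs and the conditions below are coded by reals. All density arguments take place in W.

### 5.1 Two models using measure

A condition is a pair (h,m), where m ∈ ℕ and the stem h is a partial function from I to ℕ. In the first forcing, all fibres of h must be finite. In the second, they must be compact and nowhere dense. Put (h′,m′) ≤ (h,m) if h′ extends h, m′ ≥ m, and every new point receives a value at least m.

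Property (E) is clear. For (F), meet the D_n successively while raising the threshold m to infinity. Each fibre stabilises. So the union of the stems, with the *original* threshold, is a condition below the original one.

Each fibre of H is a fibre of some stem. Thus NIN_alt fails in the first model and BCT fails in the second.

**Proposition 5.1.** The first model satisfies WHBU + ¬NIN_alt.

*Proof.* Fix (h,m), ε > 0 and a program t. It suffices to treat gauges Ψ(x) = 2^{−t(x)}. We simulate t on all inputs at once, building a common extension h* of h and a private partial function f_x for each input x.

In round i, the queries z_{ij}(x), j ∈ ℕ, are projective functions of x, hence measurable. Call z an *atom* if some z_{ij} equals z on a set of positive measure. There are countably many atoms. Extend h* to them, giving the new points distinct values at least m.

Now answer the queries on input x in order. Repeat the answer to a query already made in this run. Otherwise use h* if it is defined there. In the remaining case answer m + ⟨i,j⟩, and record this answer in f_x.

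After the last round, h* has finite fibres and each f_x is injective. A point enters f_x only in a round in which it is not an atom. Hence:

(∗) For every countable set D, the domain of f_x misses D for almost every x.

Let B_x be the ball produced by the simulated run on x. Call a rational open interval J *good* if {x : J ⊆ B_x} has positive measure. Every x lies in a rational interval contained in B_x. So the good intervals cover almost all of I, and finitely many of them, J₁,…,J_l, cover I up to measure ε.

By (∗), we can successively choose x_i with J_i ⊆ B_{x_i} so that h*, f_{x₁},…,f_{x_l} have disjoint domains. Their union, with threshold m, is a condition below (h,m). It decides that B_{x₁},…,B_{x_l} are Ψ-balls. By density, WHBU holds. ∎

**Proposition 5.2.** The second model satisfies PHP + ¬BCT.

*Proof.* For any program, densely many conditions decide its run on almost every input. We prove this round by round. Suppose (h,m) determines the queries z_j(x) of the next round for almost every x. Let ν be the sum over j of 2^{−j} times the distribution of z_j.

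Up to a ν-null set, the Borel set I ∖ dom h is a disjoint union of compact nowhere dense sets L₀, L₁, …. To see this, apply inner regularity repeatedly to its irrational part, and treat its rational points as singletons. Give L_j the value m+j. The resulting condition answers the round for almost every x.

Now let the program define null sets X_n in 𝔐. Take a stem h from G that decides it outside a null set Z. The sets X_n^h = {x : h decides x ∈ X_n} form a projective sequence in W. They are null, since X_n^h ⊆ X_n. By countable choice in W their union is null. Finally, ⋃X_n ⊆ Z ∪ ⋃X_n^h. ∎

### 5.2 Four models using generic copies

Here the oracle is the characteristic function of a set X ⊆ ℕ×I, with sections X_n. A condition is a triple (K,D,m), where K, D ⊆ ℕ×I are disjoint, D is countable, and m ∈ ℕ. Its stem is 1 on K and 0 on D. Stronger conditions enlarge K, D and m, and leave K_n unchanged for n < m. The four forcings impose the following requirements.

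- **ℙ₁:** each K_n has at most one point, and infinitely many K_n are empty.
- **ℙ₂:** each K_n is finite.
- **ℙ₃:** each K_n is compact and null.
- **ℙ₄:** each K_n is countable and has a positive lower bound.

In ℙ₃ the sections are given by closed-set codes. All other countable sets are coded by enumerations.

For (E), add the point to D if it is not in K. Property (F) follows as in §5.1. For ℙ₁, raise the threshold past a new empty section at each step. Each X_n equals K_n for some condition in G.

Let U be open of measure less than 1. In ℙ₁, ℙ₂ and ℙ₃ we can always add a point outside U to some section. So ⋃X_n is not null, and hence is not enumerable. This refutes COCODE, ENUM and PHP, respectively.

In ℙ₄, given positive reals (ε_n), we can always add a point below ε_n to some K_n. So the model contains no sequence of positive lower bounds for the X_n. This refutes BOOT.

**Proposition 5.3.** ℙ₁ gives a model of HBU + ¬COCODE.

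*Proof.* Fix (K,D,m) and a program for a gauge 2^{−t(x)}. Run it with the total oracle χ_K. By compactness in W, finitely many of the resulting balls cover I. Add to D the queries outside K made in these finitely many runs. The resulting condition decides a finite subcover. ∎

For the other three forcings, fix p = (K,D,m) and a program t. Choose a small model N containing their codes, and put

p^N = (K, ((ℕ×I) ∩ N) ∖ K, m).

This is a condition below p. By (S3), the run of t with oracle χ_K on an input from N lies in N. So p^N decides t on every input from N.

Suppose q ≤ p^N and y ∈ I satisfy a property φ in W with parameters from N. By (S2), (S3) and the forcing theorem, there are a partial order Q ∈ N and names in N such that *every* N-generic g ∈ W yields a condition q^g = (K^g,D^g,m^g) ≤ p^N and a real y^g satisfying φ. We call these *copies* of (q,y).

If y ∉ N, we include this fact in φ. Mutually generic copies then have distinct reals y^g, because N[g] ∩ N[g′] = N.

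**Lemma 5.4.** If g and g′ are mutually generic over N, then D^g ∩ K^{g′} = ∅.

*Proof.* Suppose (n,z) lies in both sets. Then z ∈ N[g] and z ∉ K_n. It suffices to find a point of K_n^{g′} ∖ K_n in N, since this contradicts q^{g′} ≤ p^N. For ℙ₂ and ℙ₄, the point z itself lies in N[g] ∩ N[g′] = N.

For ℙ₃, take a Q-name ż for z and a closed rational interval J containing z and missing K_n. Take (r,r′) ∈ g×g′ such that r forces ż ∈ J, and (r,r′) forces that ż belongs to the n-th section of the second copy.

In N, choose conditions r ≥ r₀ ≥ r₁ ≥ … and nested closed rational intervals J_i ⊆ J, with lengths tending to 0, such that r_i forces ż ∈ J_i. Evaluating ż by an N[g′]-generic filter containing r_i shows that K_n^{g′} meets J_i. As K_n^{g′} is closed, it contains the point of ⋂J_i. That point lies in N ∖ K_n. ∎

Thus countably many pairwise mutually generic copies can be *amalgamated*. Take the union of their sets K^g, the union of their sets D^g, and the threshold m. The result is a condition below p^N, provided its sections meet the requirement of the forcing. It decides every run that any of the copies decides.

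**Proposition 5.5.** ℙ₂ gives a model of COCODE + ¬ENUM.

*Proof.* Let t define a set A and a function Y. Suppose some q ≤ p^N decides y ∈ A and Y(y) = j, where y ∉ N. Amalgamate two mutually generic copies. The result decides that Y is not injective on A.

If there is no such q, then p^N ensures A ⊆ I ∩ N, and this set is countable in W. By density, COCODE holds. ∎

**Proposition 5.6.** ℙ₃ gives a model of ENUM + ¬PHP.

*Proof.* Let t define sets A_j. If p^N ensures ⋃A_j ⊆ N, the union is enumerable. Otherwise some q ≤ p^N decides y ∈ A_j with y ∉ N. Fix a copy, given by g.

For each i choose r_i ∈ g forcing the following for all n ≤ i: the n-th section lies in a specified finite union of rational open intervals, contained in the 2^{−i}-neighbourhood of K_n^g. Choose g_i containing r_i and generic over N[g,g₀,…,g_{i−1}].

Each set K_n^g ∪ ⋃_i K_n^{g_i} is then compact and null. The amalgam decides that A_j contains the infinite sequence of distinct points y^{g_i}. So densely many conditions either ensure enumerability or refute the hypothesis of ENUM. ∎

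**Proposition 5.7.** ℙ₄ gives a model of OPEN + ¬BOOT.

*Proof.* Let t define a set C. Let C_N be the set of x ∈ I ∩ N for which p^N decides x ∈ C. Let E be its closure, which has a code in W. If p^N ensures C ⊆ E, then it ensures that C = E whenever C is closed.

Otherwise some q ≤ p^N decides y ∈ C, where y lies in a closed rational interval J missing E. Form copies with this property. In N, choose a decreasing sequence r_i ∈ Q such that:

- r_i forces the copy of y into J_i, where the J_i ⊆ J are nested closed intervals shrinking to a point z;
- r_i forces specific positive rational lower bounds for the sections with index at most i.

Choose pairwise mutually generic g_i containing r_i. For each n, all but finitely many of the sets K_n^{g_i} share a positive lower bound. So the amalgam is a condition.

It decides y^{g_i} ∈ C for all i, and y^{g_i} → z. Since z ∈ N ∖ E, it also decides z ∉ C. So it ensures that C is not closed. By density, every closed set has a code. ∎

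### 5.3 Proof of Theorem A

Section 2 proves the arrows. Every principle in the list implies NIN. For each other principle, the table covers all the principles that have no path to it.

| Principle | It is not implied by the following, or by their consequences |
|---|---|
| NIN_alt | WHBU (5.1) |
| BCT | WHBU (5.1), PHP (5.2) |
| WHBU | BCT, PHP (4.1) |
| PHP | ENUM (5.6) |
| HBU | BCT, PHP (4.1), WHBU (5.1) |
| COCODE | HBU (5.3), PHP (5.2) |
| ENUM | COCODE (5.5), PHP (5.2) |
| OPEN | ENUM (5.6), PHP (5.2) |
| BOOT | OPEN (5.7) |

Since k was arbitrary, the theorem follows. ∎

## 6. Proof of Theorem B

We now work in ZFC with the full type structure.

### 6.1 Computation trees

Consider an S1–S9 computation with ∃², one type-2 input and one type-3 oracle. A *node* u is an index together with finitely many arguments of types 0 and 1. Inspection of the schemes shows that there are four kinds.

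1. An *initial* node has its value given outright.
2. A *sequential* node has a first child, and possibly a second child determined by u and the value of the first. It takes the value of its last child.
3. A *type-2 call* has children u_n for n ∈ ℕ. It applies ∃² or the input to the sequence of their values.
4. A *type-3 call* has children u_y for y ∈ ℕ^ℕ. It applies the oracle to the function giving their values.

We treat an ill-formed node as a sequential node that is its own child. The children of a convergent node converge, with smaller ordinal rank.

In this section the oracle is Ω_b. Call y a *witness* for an Ω_b-call u if u_y has nonzero value. A convergent call has at most one witness. Its value is 1 if there is a witness and 0 otherwise.

Let 𝒳 be the class of closed sets C ⊆ ℕ×2^ℕ whose sections are nowhere dense. A computation receives C as a characteristic function. In definability statements, we identify C with the real listing the basic clopen sets that meet it.

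Write HYP(a) for the reals hyperarithmetical in a. We use the following standard facts [21, 22].

- Σ¹₁ is closed under the quantifier ∀z ∈ HYP(a).
- The element of a Σ¹₁(a) singleton lies in HYP(a).
- There are partial functions z_i with Π¹₁ domains, whose graphs are both Σ¹₁ and Π¹₁ on those domains, such that the values z_i(a) list HYP(a) ∩ 2^ℕ.
- The Gandy–Harrington topology, generated by the Σ¹₁(a) sets, is strong Choquet. So it and its square satisfy the Baire category theorem.

The first lemma is close to the result of [4, 5] that Ω_b and ∃² compute only hyperarithmetical reals.

**Lemma 6.1.** The relation "u converges on C with value n" is Π¹₁.

*Proof.* Generate a relation R by the computation rules, written positively as follows. At a type-2 call to F, assign value n if all children have R-values and every f either differs from one of those values or satisfies F(f) = n. At an Ω_b-call, assign 0 if all children have R-value 0. Assign 1 if, for some y ∈ HYP(u,C), the child u_y has a nonzero R-value and all other children have R-value 0.

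This is a positive Π¹₁ induction, so R is Π¹₁ [21, 7C]. All its values are correct. Conversely, every convergent node receives its value, by induction on rank. The only point to check is that a unique witness lies in HYP(u,C). It does, because it is the only y for which R(u_y,C,0) fails. ∎

Write C ≡_a K if C and K have the same points in HYP(a).

**Lemma 6.2.** Let K ∈ 𝒳 ∩ HYP(a). Let A be a nonempty Σ¹₁(a) set of triples (a,C,y) with C ∈ 𝒳, C ≡_a K and y ∉ HYP(a). Then A contains b = (a,C,y) and b′ = (a,C′,y′) such that

y ≠ y′,  C′ ∩ HYP(b) ⊆ K,  C ∩ HYP(b′) ⊆ K.

*Proof.* We show that each of countably many requirements holds on a dense open subset of A×A in the product Gandy–Harrington topology. Let A₁, A₂ ⊆ A be nonempty Σ¹₁(a) sets.

The coordinate y is not constant on A₁, as it is not in HYP(a). So we can shrink A₁ and A₂ to give y and y′ incompatible initial segments.

Next fix i and n. We must shrink the sets so that z_i(b), if defined, is never in C′_n ∖ K_n. The condition "z_i(b) is undefined or lies in K_n" is Σ¹₁(a). If it holds somewhere in A₁, restrict to it. Otherwise shrink A₁ so that z_i(b) always lies in a fixed cylinder [σ] missing K_n.

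Let S be the Σ¹₁(a) tree of initial segments of the points z_i(b), for b ∈ A₁. Let P be the Π¹₁(a) tree of strings τ comparable with σ such that [τ] meets C′_n for every b′ ∈ A₂. If there is τ ∈ S ∖ P, restrict to the b with τ ⊂ z_i(b) and the b′ with [τ] ∩ C′_n = ∅.

Otherwise S ⊆ P. By Σ¹₁ separation, there is a hyperarithmetical-in-a tree between them. It is an infinite binary tree, so it has a branch in HYP(a). This branch lies in [σ] ∩ C′_n, contradicting C′ ≡_a K.

The symmetric requirements are handled in the same way. ∎

### 6.2 A stability theorem

**Theorem 6.3.** Let Φ: 𝒳 → ℕ be computable from Ω_b and ∃² and defined on all of 𝒳. If K, C ∈ 𝒳 have the same points in HYP(K), then Φ(C) = Φ(K).

*Proof.* A *position* is a triple π = (a,K,U), where K ∈ 𝒳 ∩ HYP(a), and U ⊇ K is the complement of a finite union of basic clopen sets. Put

[π] = {C ∈ 𝒳 : C ⊆ U and C ≡_a K}.

This class is Σ¹₁, uniformly in π. It contains K. Each of its members includes K, since K ∩ HYP(a) is dense in K.

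A node u ∈ HYP(a) is *unstable at π* if it converges on every member of [π] but its value is not constant there. If the theorem fails, the root of the computation is unstable at (K,K,ℕ×2^ℕ). We derive a contradiction by producing an input with an infinite computation path.

*Step 1. If u is unstable at π, there is a finite path from u to an Ω_b-call v ∈ HYP(a) with two properties. It is a computation path for every C ∈ [π]. For some C ∈ [π], the call v has a witness outside HYP(a).*

Use induction on the rank of u on input K. An initial node is never unstable.

At a sequential node, pass to the first child if it is unstable. Otherwise the second child is the same throughout [π], and it is unstable.

At a type-2 call, suppose no child is unstable. The sequence of their values is then constant on [π], and it lies in HYP(a) by Lemma 6.1. All members of [π] agree at this point, so u is not unstable. Hence we can pass to an unstable child.

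At an Ω_b-call, pass to an unstable child u_y with y ∈ HYP(a), if there is one. Otherwise take an input in [π] on which u has value 1. If its witness were in HYP(a), it would be a witness throughout [π], and u would not be unstable. So take v = u.

*Step 2. For such v there is b = (a,C,y), with C ∈ [π], such that v_y is unstable at every position (b,C,U′) with U′ ⊆ U.*

Let A be the set of b = (a,C,y) such that C ∈ [π], y ∉ HYP(a), and v_y does not converge to 0 on C. This is a nonempty Σ¹₁(a) set. For b ∈ A and C ⊆ U′ ⊆ U, we have [b,C,U′] ⊆ [π]. So v_y converges throughout that class.

For each U′ ⊆ U, let B_{U′} be the set of b such that C ⊆ U′ and v_y has nonzero value throughout [b,C,U′]. This set is Π¹₁(a), hence closed in the Gandy–Harrington topology.

If Step 2 fails, these countably many sets cover A. Then one of them, B_{U′}, contains a nonempty Σ¹₁(a) subset of A. Apply Lemma 6.2 to that subset to obtain b and b′. The union C ∪ C′ belongs to both [b,C,U′] and [b′,C′,U′]. So v has the two witnesses y and y′ on C ∪ C′. This contradicts its convergence on [π].

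*Step 3.* Alternate Steps 1 and 2. We obtain positions π_i = (a_i,K_i,U_i), with K_{i+1} ∈ [π_i] and U_{i+1} ⊆ U_i, and nodes u_i unstable at π_i. On every input in [π_i], the node u_{i+1} is a proper descendant of u_i.

Step 2 leaves us free to choose U_{i+1} between K_{i+1} and U_i. By bookkeeping, arrange the following.

- Each point of HYP(a_j) outside K_j is eventually removed from U_i. This is possible because it lies in no later K_i.
- Each basic clopen set has a basic clopen subset that is eventually removed. This is possible because the sections of K_i are nowhere dense.

Then C = ⋂U_i belongs to 𝒳, includes every K_i, and lies in every [π_i]. The computation of Φ(C) has an infinite path, a contradiction. ∎

### 6.3 Conclusion of the proof

Theorem 6.3 applies digit by digit to real-valued functionals. We may work in 2^ℕ. For closed sets, use binary expansion, which preserves closedness, nowhere density and measure. For NIN-realisers, use an arithmetical bijection with I.

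There is a closed set of positive measure missing the countable dense set HYP. It is nowhere dense, and by Theorem 6.3 it cannot be distinguished from ∅. So Ω_C and λ_C are not computable from Ω_b and ∃².

Call K ∈ 𝒳 *thin* if each section has at most one point. A Baire realiser gives a map Φ: 𝒳 → 2^ℕ with Φ(K) ∉ ⋃K_n for thin K. So does a NIN-realiser: apply it to the function sending x to 1 + min{n : x ∈ K_n}, or to 0 if there is no such n. Suppose such a Φ is computable from Ω_b and ∃².

By Π¹₁ uniformisation on the indices i, there is an injection ι: HYP ∩ 2^ℕ → ℕ with Π¹₁ graph. Let S be the set of thin K such that, for every x ∈ HYP and every n, we have x ∈ K_n exactly when n = ι(x). This is a nonempty Σ¹₁ set. Fix K ∈ S.

There is K′ ∈ S with HYP(K) ∩ HYP(K′) = HYP. This is the argument of Gandy, Kreisel and Tait. No z_i can have a constant non-hyperarithmetical value on a nonempty Σ¹₁ set. So for Gandy–Harrington generic K′, the set HYP(K′) omits the countably many members of HYP(K) ∖ HYP.

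Every point of a thin set is hyperarithmetical in its code. Hence K ∪ K′ agrees with K on HYP(K), and with K′ on HYP(K′). By Theorem 6.3 and Lemma 6.1,

Φ(K) = Φ(K ∪ K′) = Φ(K′) ∈ HYP(K) ∩ HYP(K′) = HYP.

But every hyperarithmetical point lies in ⋃K_n. This contradiction proves Theorem B. ∎

## 7. Proof of Theorem C

Using an arithmetical bijection, we work in 2^ℕ. We use the computation trees of §6.1. The oracle is now a NIN-realiser ξ, and each call returns a requested digit of its output. A partial function h from 2^ℕ to ℕ with finite fibres represents the sequence of those fibres. It is supplied as the function equal to h+1 on dom h and 0 elsewhere.

### 7.1 Defeating one index

Let c = (c_α) be a countable well-ordered sequence in 2^ℕ. A *collision* for Y is a pair β < α with c_β ≠ c_α and Y(c_β) = Y(c_α). Order collisions first by α and then by β. Say that ξ *follows c* if it outputs the first collision whenever one exists. Some NIN-realiser follows any given c.

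Define "(h,c) *evaluates* u" by the rules for convergence, with two changes.

- A query to the input must lie in dom h.
- At a ξ-call, only the children u_{c_α} up to and including the first collision must be evaluated, and a collision must occur.

This is an arithmetical monotone induction over a countable set of nodes. So evaluation is Π¹₁ in codes for h, c and u, and has the Baire property. It is preserved when h is extended or c is end-extended. If ξ follows c and an evaluated node converges, its two values agree.

Say that (h,c) *reaches* a path from the root for some output digit if each step goes to a child, and each step to a second child is justified by an evaluation of the first child. Say that (h,c) *defeats* an index e if either:

- it reaches an infinite path; or
- it evaluates all output digits, and the resulting point lies in dom h.

In both cases, e fails on input h for every ξ following an end-extension of c. It therefore suffices to show that, given e and c⁰, some pair (h,c) with c end-extending c⁰ defeats e. We can then treat all indices in turn and let ξ follow the union of the sequences.

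Fix e and c⁰, and suppose there is no such pair.

### 7.2 Schemes

Below, "for generic x" means for comeagre many x. We use the Kuratowski–Ulam theorem and the fact that category quantifiers preserve Borel sets [23, 8.41 and 16.1].

A *d-scheme* consists of a countable end-extension c of c⁰, a threshold m, and a Borel family h_x^s for each s ⊆ {1,…,d}. Here x ranges over (2^ℕ)^d, and families are taken modulo meagre sets. We require:

1. Each h_x^s is an enumerated partial function with finite fibres, depending only on the coordinates in s.
2. The family is *diffuse*: for j ∈ s and generic values of the other coordinates, each point of 2^ℕ lies in dom h_x^s for only meagre many x_j.

If s ≠ s′, diffuseness in a coordinate belonging to just one of them shows that the two domains are generically disjoint. So h_x = ⋃_s h_x^s is generically a function with finite fibres.

An *extension* of a scheme end-extends c, does not lower m, and extends each h_x^s using new values at least the old threshold. Countable unions preserve diffuseness. So, for properties of c and the families that are preserved under extension, (F) holds for d-schemes as in §5.1. A d-scheme is also a (d+1)-scheme, with empty new families.

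**Lemma 7.1.** If z: (2^ℕ)^d → 2^ℕ is Baire measurable, every d-scheme has an extension with z(x) ∈ dom h_x for generic x.

*Proof.* We may assume z is Borel. Use induction on the size of a set s of coordinates on which z depends.

For j ∈ s and a cylinder J, let z^{j,J}(x) be the value z takes for generic x_j ∈ J, with the other coordinates fixed. If there is no such value, use a fixed default point. These countably many Borel functions depend on fewer coordinates. By induction and (F), extend the scheme to cover them all.

Now add z(x) to h_x^s, with the threshold as its value, unless it is already in that domain or equals some z^{j,J}(x). Any value taken for nonmeagre many x_j is one of the z^{j,J}(x). So diffuseness is preserved. ∎

### 7.3 Tasks

A *task* (p,B,u) consists of a d-scheme p, a basic open box B, and a node u whose arguments may include the variables x₁,…,x_d. It comes with a path to u that (h_x,c) reaches for generic x ∈ B.

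The task is *solvable* if some d-scheme extending p evaluates u for nonmeagre many x ∈ B. By the Baire property, that scheme then gives u a constant value generically on a smaller box.

A *subtask* is a task obtained by extending p, shrinking B and passing to a child of u. If u is a ξ-call, we also count the (d+1)-dimensional task (p, B×2^ℕ, u_{x_{d+1}}) as a subtask.

**Lemma 7.2.** A task is solvable if all its subtasks are.

*Proof.* We first note:

(†) If an extension of p reaches countably many children of u generically on a box B′ ⊆ B, then a further extension evaluates all of them generically on B′.

To see this, apply (F) with one requirement for each child and each sub-box of B′, and use the Baire property.

Initial nodes are evaluated outright. At a sequential node, solve the first child, shrink the box to fix its value, and solve the second child if there is one. At a type-2 call, use (†), followed by Lemma 7.1 if the call queries the input.

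Let u be a ξ-call. Some (d+1)-scheme extending p evaluates u_{x_{d+1}} to a constant n, generically on a box B′×J with B′ ⊆ B. Choose a generic pair of distinct points y, y′ ∈ J. Append both to its sequence c. For s ⊆ {1,…,d}, form the family

h_x^s ∪ h_{(x,y)}^{s∪{d+1}} ∪ h_{(x,y′)}^{s∪{d+1}}.

By diffuseness in the last coordinate, the three domains are generically disjoint. By Kuratowski–Ulam, the family remains diffuse in the coordinates of s. Its fibres are finite. So we have a d-scheme extending p.

This scheme evaluates both u_y and u_{y′} to n, generically on B′. By (†), extend it to evaluate u_z for every z in its current sequence c. A collision occurs in that sequence, so u is evaluated. ∎

Suppose some task is unsolvable. Lemma 7.2 gives an infinite sequence of unsolvable tasks, each a subtask of the previous one. Unsolvability persists when we raise the threshold or shrink the box. We can therefore make the thresholds tend to infinity.

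By bookkeeping, we can also make the boxes shrink to a finite or infinite sequence x of reals whose initial segments lie in all the countably many comeagre sets involved. The union of the functions h_x then has finite fibres, because each fibre stabilises. Together with the union of the sequences c, it reaches an infinite path. This defeats e, contrary to our assumption.

So every task is solvable. Take d = 0. By (F), some scheme evaluates every output digit. Add the resulting point to its domain, if it is not already there. Again e is defeated. This contradiction proves Theorem C. ∎
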